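# Sharp asymptotics of the entanglement entropy in the random dimer model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth of the mean entanglement entropy of the random dimer model for every disorder strength and every Fermi energy. At the critical energies, a block of length $L$ has mean entropy $\frac13\log_2L+O(1)$, and the same leading term holds almost surely. At three further parameter values the leading term is $\frac{\ln2}{3}\log_2L$, as predicted by Refael and Moore for random-singlet states. In all other cases an area law holds.

## 1. Introduction

The ground-state entanglement entropy of a quasi-free Fermi gas is sensitive to the one-particle states near the Fermi energy. In one dimension, two types of behaviour are well understood. Under strong localisation the mean entropy of a block stays bounded, which is the area law [PS14, EPS17]. For free and periodic Hamiltonians it grows like $\frac13\log_2L$ [JK04, LSS14, PfS18]. See [PSh26] for a recent survey.

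The random dimer model [DWP90] lies between these cases. Its spectrum is pure point, but its Lyapunov exponent vanishes at finitely many energies, which were listed by De Bièvre and Germinet [DBG00]. Two of them, the critical energies, give rise to transport [JSS03]. Müller, Pastur and Schulte [MPS20] proved that, for sufficiently weak disorder, the mean entropy at these energies is asymptotically at least $2^{-16}\ln L$. For stronger disorder, and almost surely, they treated a modified finite-volume entropy. We know of no later improvement of their bound.

Here we remove the weak-disorder assumption, find the exact coefficient with a bounded remainder, and prove almost-sure asymptotics. We also treat all remaining parameters. This reveals a second enhanced area law, whose coefficient is the one that Refael and Moore [RM04] derived non-rigorously for the random XX chain from Fisher's renormalisation scheme [Fis94].

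All proofs rest on the fact that the resolvent has rank one across a cut. At critical energies we reduce the problem to a Carleman operator, a classical device for the sine kernel [LW80]. For the second law we justify the singlet counting of [RM04]. Comparing Weyl solutions with truncated solutions at real energy is an idea from subordinacy theory [JL99]. Rigorous links between small eigenvalues and extrema of a random walk appear in [BF08, MSB26].

## 2. Model and results

Let $(\omega_j)_{j\in\mathbb Z}$ be independent $\{0,1\}$-valued random variables with $\mathbb P(\omega_j=1)=p\in\,]0,1[$. For $v>0$, the random dimer Hamiltonian on $\ell^2(\mathbb Z)$ is
$$(H\psi)(x):=-\psi(x+1)-\psi(x-1)+v\,\omega_{\lfloor x/2\rfloor}\psi(x).$$
Let $P:=1_{<E_F}(H)$ be the Fermi projection. The entanglement entropy of a finite set $\Lambda\subset\mathbb Z$ is
$$S(\Lambda):=\operatorname{tr}h(1_\Lambda P1_\Lambda),\qquad h(\lambda):=-\lambda\log_2\lambda-(1-\lambda)\log_2(1-\lambda).$$
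We put $\Lambda_L:=\{1,\dots,L\}$ and distinguish two sets of parameters $(v,E_F)$:
$$\mathcal C:=\{(v,E):0<v<2,\ E\in\{0,v\}\},\qquad \mathcal D:=\{(\sqrt2,-\sqrt2),\ (\sqrt2,2\sqrt2),\ (2\sqrt2,\sqrt2)\}.$$

**Theorem 2.1.** *Let $p\in\,]0,1[$, $v>0$ and $E_F\in\mathbb R$. As $L\to\infty$:*

1. *If $(v,E_F)\in\mathcal C$, then $\mathbb E[S(\Lambda_L)]=\frac13\log_2L+O(1)$.*
2. *If $(v,E_F)\in\mathcal D$, then $\mathbb E[S(\Lambda_L)]=\frac{\ln2}3\log_2L+o(\ln L)$.*
3. *Otherwise, $\mathbb E[S(\Lambda_L)]=O(1)$.*

The first part follows from an estimate on individual realisations.

**Theorem 2.2.** *Let $(v,E_F)\in\mathcal C$. There are constants $C,c>0$ such that for all $L\ge2$ and $s>0$,*
$$\mathbb P\Big(\big|S(\Lambda_L)-\tfrac13\log_2L\big|>s\Big)\le C\exp(-e^{cs}).$$
*In particular, $S(\Lambda_L)=\frac13\log_2L+O(\ln\ln L)$ almost surely.*

**Remarks 2.3.**

(a) On $\mathcal C$, the leading term is self-averaging and equals that of the chain without disorder.

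(b) The area law away from the critical energies is stated in a remark in [MPS20], with a sketch that requires a positive Lyapunov exponent. Part 2 shows that $\mathcal D$ must be excluded from that statement.

(c) Part 3 includes $v=2$, $E_F\in\{0,2\}$, where the Lyapunov exponent vanishes. Thus the range $v<2$ in Part 1 is optimal, and a vanishing Lyapunov exponent does not imply an enhancement.

(d) On $\mathcal D$ we make no almost-sure claim.

## 3. Proof of Theorem 2.2

### 3.1. Strategy and basic tools

We express the entropy through an off-diagonal block of $P$, which we then approximate in trace norm. This subsection applies to all parameters. Constants $C,c>0$ depend only on $v,p,E_F$ and may change from line to line. Intervals of sites are understood to be intersected with $\mathbb Z$.

Almost surely $E_F$ is not an eigenvalue, because $\mathbb E\langle\delta_x,1_{\{E_F\}}(H)\delta_x\rangle$ is periodic in $x$ and has sum at most one. Conjugation by $(-1)^x$ turns $v-H$ into the Hamiltonian with configuration $1-\omega$. Since $h(\lambda)=h(1-\lambda)$, the parameters $(E_F,p)$ and $(v-E_F,1-p)$ are equivalent. From now on we write $H$ for $H-E_F$.

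Define $\tilde h$ on $[0,\frac12]$ by $\tilde h(\sqrt{\lambda(1-\lambda)})=h(\lambda)$, and put $\tilde h(s):=1$ for $s>\frac12$. This function is Lipschitz: its derivative is $O(s|\ln s|)$ at zero, and $h$ is even and analytic about $\frac12$. For a trace-class operator $K$ with singular values $s_j(K)$, let $\Phi(K):=\sum_j\tilde h(s_j(K))$. The Lidskii–Mirsky inequality $\sum_j|s_j(K)-s_j(K')|\le\|K-K'\|_1$ gives
$$|\Phi(K)-\Phi(K')|\le C\|K-K'\|_1.\tag{3.1}$$

The operator $K_\Lambda:=1_\Lambda P1_{\Lambda^c}$ satisfies $K_\Lambda K_\Lambda^*=1_\Lambda P1_\Lambda-(1_\Lambda P1_\Lambda)^2$. With the standard bounds $4\lambda(1-\lambda)\le h(\lambda)\le2\sqrt{\lambda(1-\lambda)}$, we obtain
$$S(\Lambda)=\Phi(K_\Lambda),\qquad 4\|K_\Lambda\|_2^2\le S(\Lambda)\le2\|K_\Lambda\|_1.\tag{3.2}$$
By (3.1), adding or removing a site changes $S$ by at most $C$. We may therefore take $\Lambda=[0,L[$ with $L$ even.

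For a sequence $\psi$, we call $(\psi(x),\psi(x-1))^T$ its *data* at $x$. The data of solutions of $H\psi=0$ are carried from $2j$ to $2j+2$ by
$$D_j:=A(v\omega_j-E_F)^2,\qquad A(a):=\begin{pmatrix}a&-1\\1&0\end{pmatrix}.$$
Let $[\phi,\psi](x):=\phi(x)\psi(x-1)-\phi(x-1)\psi(x)$, and let $\nabla$ be the forward difference. If $H\phi=z\phi$ and $H\psi=z'\psi$, then
$$\nabla[\phi,\psi]=(z'-z)\,\phi\psi.\tag{3.3}$$

Throughout, $\eta=e^{-t}$. The Weyl solutions $\psi_\pm$ solve $H\psi=i\eta\psi$ and are square-summable at $\pm\infty$. Their norms are taken over $\{x\ge0\}$ and $\{x<0\}$, respectively, and $1_\pm$ are the projections onto these half-lines. Summing (3.3) yields
$$[\bar\psi_\pm,\psi_\pm](0)=\mp2i\eta\|\psi_\pm\|^2.\tag{3.4}$$
Write $\phi\otimes\psi$ for the operator with kernel $\phi(x)\psi(y)$. The usual formula for the Green function reads
$$B(t):=\eta\,1_+(H-i\eta)^{-1}1_-=\eta\,\frac{\psi_+\otimes\psi_-}{[\psi_-,\psi_+]}.\tag{3.5}$$

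For an interval $I\subset\mathbb R$, set
$$g_I(\lambda):=\frac2\pi\int_I\frac{\eta\lambda}{\lambda^2+\eta^2}\,dt=\frac{\operatorname{sgn}\lambda}\pi\int_I\frac{dt}{\cosh(t+\ln|\lambda|)}.\tag{3.6}$$
Then $|g_I|\le1$ and
$$P=\tfrac12\big(1-g_{\mathbb R}(H)\big),\qquad 1_+g_I(H)1_-=\frac2\pi\int_I\operatorname{Re}B(t)\,dt.\tag{3.7}$$
Real and imaginary parts are taken entrywise, and the integral converges weakly.

**Lemma 3.1.** *We have $\|B(t)\|_1=\|B(t)\|\le\min\{\frac12,e^t\}$. The function $t\mapsto\ln\|B(t)\|$ is Lipschitz with constant $2$.*

*Proof.* The commutator of $1_+$ with the resolvent has norm at most $\eta^{-2}$, which gives the bound $e^t$. Normalise $\psi_\pm(-1)=1$ and put $m_\pm:=\pm\psi_\pm(0)$. These Weyl functions are analytic self-maps of the upper half-plane. By (3.4) and (3.5),
$$\|B(t)\|=\frac{\sqrt{\operatorname{Im}m_+\operatorname{Im}m_-}}{|m_++m_-|}\le\frac12.$$
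The Lipschitz bound follows from the Schwarz–Pick inequality $\eta|m'(i\eta)|\le\operatorname{Im}m(i\eta)$, applied to $m_+$, $m_-$ and their sum. ∎

### 3.2. Weyl solutions at a critical energy

By symmetry we may assume $E_F=0$. Write $v=2\cos k$ with $0<k<\pi/2$, and put $\kappa:=1/(2\sin k)$. Let $u$ solve $Hu=0$ with data $\sqrt\kappa\,(e^{ik/2},e^{-ik/2})^T$ at $0$.

This vector is an eigenvector of $A(v)$ with eigenvalue $e^{ik}$. The matrix $A(0)$ exchanges the coordinates up to sign, and $A(0)^2=-1$. Hence, for every configuration,
$$|u(x)|^2=\kappa\quad\text{for all }x,\qquad[\bar u,u]=-i.$$
The disorder will enter only through
$$R:=\sup_{n\ge1}\frac1{\kappa n^{3/4}}\max\Big\{\Big|\sum_{0\le x<n}u(x)^2\Big|,\ \Big|\sum_{-n\le x<0}u(x)^2\Big|\Big\}\ge1.$$
The reflection $x\mapsto-1-x$ maps dimers to dimers, and $\bar u(-1-x)$ is the solution $u$ of the reflected configuration. Statements about the right half-line therefore carry over to the left.

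Each dimer multiplies the squared data of $u$ by $1$ or by $e^{4ik}\ne1$. So Lemma A.1 in the appendix applies, and a union bound gives
$$\mathbb P(R>r)\le C\sum_{n\ge1}e^{-cr^2\sqrt n}\le Ce^{-cr^2}\qquad(r\ge2).\tag{3.8}$$

For $0<\eta\le1$, put $q:=e^{-\kappa\eta}$ and define the damped waves
$$F_+(x):=u(x)q^x\quad(x\ge0),\qquad F_-(x):=\bar u(x)q^{-1-x}\quad(x<0).$$
They satisfy $2\eta\|F_\pm\|^2=1+O(\eta)$. Our errors will be measured by $\varepsilon(\eta):=\min\{1,R\eta^{1/8}\}$, for which
$$\int_0^1\varepsilon(\eta)\,\frac{d\eta}\eta=8(1+\ln R).\tag{3.9}$$

**Lemma 3.2.** *For $0<\eta\le1$ we have $\|B(t)-i\eta F_+\otimes F_-\|_1\le C\varepsilon(\eta)$.*

*Proof.* Both operators have bounded trace norm, so we may assume that $\delta:=R\eta^{1/4}$ is small. Normalise $\psi:=\psi_+$ by $2\eta\|\psi\|^2=1$. Put $\alpha:=i[\bar u,\psi]$ and $\beta:=-i[u,\psi]$, and choose the phase of $\psi$ so that $\alpha(0)\ge0$. Then
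$$\psi=\alpha u+\beta\bar u,\qquad\nabla\alpha=-\eta\bar u\psi,\qquad\nabla\beta=\eta u\psi.$$
On the right half-line, $\|\alpha\|+\|\beta\|\le C\eta^{-1/2}$. Identity (3.4) becomes
$$\alpha(0)^2-|\beta(0)|^2=1.\tag{3.10}$$

We compute the overlap with $F_+$ in two ways. Summation by parts gives
$$\eta\langle F_+,\psi\rangle=-\sum_{x\ge0}q^x\nabla\alpha(x)=\alpha(0)-\kappa\eta\sum_{x\ge0}q^x\alpha(x)+O(\eta^{1/2}).$$
Inserting $\psi=\alpha u+\beta\bar u$ instead gives
$$\eta\langle F_+,\psi\rangle=\kappa\eta\sum_{x\ge0}q^x\alpha(x)+\eta\sum_{x\ge0}\bar u(x)^2q^x\beta(x).$$
We sum the last term by parts, using the definition of $R$ and the bound $|\nabla(q^x\beta)|\le C\eta q^x(|\beta|+|\psi|)$. By Cauchy–Schwarz, its modulus is at most
$$CR\eta^2\,\|(1+x)^{3/4}q^x\|\,\eta^{-1/2}\le C\delta.$$
Adding the two identities, we find $2\eta\langle F_+,\psi\rangle=\alpha(0)+O(\delta)$.

The left-hand side has modulus at most $1+O(\eta)$, whereas $\alpha(0)\ge1$ by (3.10). Consequently
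$$\alpha(0)=1+O(\delta),\qquad|\beta(0)|^2=O(\delta),\qquad\eta\|\psi_+-F_+\|^2=O(\delta).$$
The reflected statements hold for $\psi_-$. In particular, $[\psi_-,\psi_+]=[\bar u,u]+O(\sqrt\delta)=-i+O(\sqrt\delta)$. Inserting this into (3.5) proves the claim, since $\sqrt\delta\le\varepsilon(\eta)$. ∎

### 3.3. The logarithmic term

We compare the contribution of one cut with
$$K^0:=\frac1\pi\int_{1/L}^1\operatorname{Im}(F_+\otimes F_-)\,d\eta.$$

**Lemma 3.3.** *If $[0,L/2[\ \subset\Lambda'\subset[0,L[$, then $\|1_{\Lambda'}P1_--K^0\|_1\le C(1+\ln R)$.*

*Proof.* We start from (3.7). The range $\eta\ge1$ contributes $O(1)$ by Lemma 3.1. For $\eta\le1$ we replace $B(t)$ by $i\eta F_+\otimes F_-$, at a cost controlled by (3.9). After this, the range $\eta<1/L$ contributes at most $C\int_0^{1/L}\sqrt{L/\eta}\,d\eta\le C$. Dropping $1_{\Lambda'}$ on the remaining range costs at most $C\int_{1/L}^1e^{-\kappa\eta L/2}\eta^{-1}d\eta\le C$. ∎

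**Lemma 3.4.** *We have $|\Phi(K^0)-\frac16\log_2L|\le C(1+\ln R)$.*

*Proof.* Divide the right half-line into the blocks $I_j:=[x_j,x_{j+1}[$, where $x_j:=2j^8$ and $j\ge0$. The unit vectors $a_j:=1_{I_j}u/\sqrt{\kappa|I_j|}$ satisfy $|\langle a_j,\bar a_j\rangle|\le CR/(j+1)$. By Gram–Schmidt, there are unit vectors $b_j\perp a_j$ supported in $I_j$ with
$$\|b_j-\bar a_j\|\le CR/(j+1)\le CR(1+x)^{-1/8}\qquad(x\in I_j).$$
Define an isometry $J_+$ on $\ell^2(\mathbb N_0)\oplus\ell^2(\mathbb N_0)$ by $(\delta_j,0)\mapsto a_j$ and $(0,\delta_j)\mapsto b_j$. Define $J_-$ by reflection.

Put $c_\eta(j):=\sqrt{\kappa|I_j|}\,q^{x_{j+1}}$. For real $x\in[x_j,x_{j+1}[$,
$$0\le q^x-q^{x_{j+1}}\le C\eta(1+x)^{7/8}q^x.\tag{3.11}$$
Both $\eta(1+x)^{7/8}q^x$ and $(1+x)^{-1/8}q^x$ have norm $O(\eta^{1/8-1/2})$. Therefore
$$\|F_\pm-J_\pm(c_\eta,0)\|+\|\bar F_\pm-J_\pm(0,c_\eta)\|\le C\varepsilon(\eta)\,\eta^{-1/2}.$$
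By (3.9), $K^0$ is within trace-norm distance $C(1+\ln R)$ of
$$-iJ_+\big(G\oplus(-G)\big)J_-^T,\qquad G:=\frac1{2\pi}\int_{1/L}^1c_\eta\otimes c_\eta\,d\eta.$$
The non-zero singular values of this operator are those of $G$, each counted twice.

Finally, embed $\ell^2(\mathbb N_0)$ isometrically in $L^2(0,\infty)$ by sending $\delta_j$ to the normalised indicator function of $[x_j,x_{j+1}[$. By (3.11), the image of $c_\eta$ is within $C\eta^{1/8-1/2}$ of $e_\eta(x):=\sqrt\kappa\,e^{-\kappa\eta x}$. The image of $G$ is thus within bounded trace-norm distance of
$$G_L:=\frac1{2\pi}\int_{1/L}^1e_\eta\otimes e_\eta\,d\eta.\tag{3.12}$$
The claim follows from (3.1) and Lemma A.2. ∎

*Proof of Theorem 2.2.* Let $R'$ be the value of $R$ for the configuration reflected by $x\mapsto L-1-x$. It has the same law as $R$. We apply Lemma 3.3 at both ends of $\Lambda$, with both extreme choices of $\Lambda'$. This shows that $K_\Lambda$ is within trace-norm distance $C(1+\ln R+\ln R')$ of the direct sum
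$$1_{[0,L/2[}\,P\,1_{]-\infty,0[}\ \oplus\ 1_{[L/2,L[}\,P\,1_{[L,\infty[}.$$
Since $\Phi$ is additive on direct sums, (3.1) and Lemmas 3.3 and 3.4 yield the deterministic bound
$$\big|S(\Lambda)-\tfrac13\log_2L\big|\le C(1+\ln R+\ln R').$$
The probability estimate follows from (3.8). The almost-sure statement follows from the Borel–Cantelli lemma with $s=(2/c)\ln\ln L$. ∎

## 4. Proof of Theorem 2.1

Part 1 follows by integrating the tail bound of Theorem 2.2. We prove Part 2 in Subsections 4.1–4.4 and Part 3 in Subsection 4.5.

### 4.1. A random walk in the transfer matrices

Let $\mu:=1+\sqrt2$. By symmetry, only two points of $\mathcal D$ need to be considered. Direct computation shows the following.

- At $(\sqrt2,-\sqrt2)$, take $e_1=(\mu,1)^T$ and $e_2=(1,\mu)^T$. Then $A(\sqrt2)^2$ maps $e_1\mapsto e_2\mapsto-e_1$, while $A(2\sqrt2)^2$ is diagonal with eigenvalues $\mu^{2},\mu^{-2}$.
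- At $(2\sqrt2,\sqrt2)$, take $e_1=(1,-1)^T$ and $e_2=(1,1)^T$. Then $A(\pm\sqrt2)^2$ maps $e_1\mapsto\pm\mu^{\pm1}e_2$ and $e_2\mapsto\mp\mu^{\mp1}e_1$.

Rescale both vectors by a common factor so that $\det(e_1,e_2)=1$. Let $u_1,u_2$ be the real solutions of $Hu=0$ with these data at $0$. The data of $u_1$ at $2j$ are $\pm e^{W(2j)}$ times one basis vector, and those of $u_2$ are $\pm e^{-W(2j)}$ times the other. This defines a function $W$, which we interpolate linearly. It has bounded slope, and
$$|u_1(x)|+|u_1(x-1)|\asymp e^{W(x)},\qquad|u_2(x)|+|u_2(x-1)|\asymp e^{-W(x)}.\tag{4.1}$$

The sequence $W(2j)$, $j\ge0$, has the form treated in Lemma A.1. In the first case, $\xi(\omega)=2\omega\ln\mu$ and $\chi(\omega)=2\omega-1$. In the second, $\xi(\omega)=(2\omega-1)\ln\mu$ and $\chi=-1$. On the left half-line, $\xi$ is replaced by $-\chi\xi$. The non-degeneracy condition of the lemma holds in all these cases. Hence, as $\Gamma\to\infty$,
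$$\Gamma^{-1}W(\pm\Gamma^2s)\longrightarrow w_\pm(s),\qquad s\ge0,\tag{4.2}$$
in law for locally uniform convergence, where $w_\pm$ are independent non-degenerate Brownian motions. For even $a$, the walk of the configuration shifted by $a$ is $\pm(W(a+\cdot)-W(a))$.

For a continuous path $w$, define
$$\operatorname{rise}_w(s):=\max_{0\le x\le y\le s}\big(w(y)-w(x)\big),\qquad\operatorname{fall}_w:=\operatorname{rise}_{-w}.$$

**Lemma 4.1.** *Let $t\ge0$ and let $\ell\ge2$ be an integer. Put $d:=\max_{[0,\ell]}W-W(\ell)$ and assume*
$$\delta:=\ell\big(e^{\operatorname{rise}_W(\ell)-t}+e^{t-d}\big)\le1.$$
*Let $n:=\|1_{[0,\ell[}u_1\|$ and $\varphi:=1_{[0,\ell[}u_1/n$. If $\|\psi_+\|=1$ and the phase of $\psi_+$ is suitably chosen, then $\|\psi_+-\varphi\|\le C\sqrt\delta$, and the data of $\psi_+$ at $0$ are*
$$n^{-1}(1+O(\delta))\,e_1-i\eta n\,(1+O(\delta))\,e_2.$$

*Proof.* Write $\psi_+=\alpha u_1+\beta u_2$ with $\alpha:=[\psi_+,u_2]$ and $\beta:=[u_1,\psi_+]$. Then $\nabla\alpha=-i\eta u_2\psi_+$ and $\nabla\beta=i\eta u_1\psi_+$. Choose the phase so that $\rho:=\langle\varphi,\psi_+\rangle\ge0$.

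By (4.1), $|\beta(\ell)|\le Ce^{W(\ell)}\le Cne^{-d}$. Thus
$$\beta(0)=\beta(\ell)-i\eta n\rho=-i\eta n(\rho+O(\delta)).$$
For $0\le x<\ell$, the difference equations also give
$$\psi_+(x)=\alpha(0)u_1(x)+\beta(\ell)u_2(x)-i\eta\sum_{0\le y<\ell}u_2(\min\{x,y\})\,u_1(\max\{x,y\})\,\psi_+(y).$$
The last term has norm at most $C\eta\ell e^{\operatorname{rise}_W(\ell)}\le C\delta$. Taking the scalar product with $\varphi$ and using $|u_1u_2|\le C$, we obtain $n\alpha(0)=\rho+O(\delta)$.

Now (3.4) reads $\eta=-\operatorname{Im}\big(\overline{\alpha(0)}\beta(0)\big)=\eta(\rho^2+O(\delta))$. Hence $\rho=1+O(\delta)$, which implies all assertions. ∎

We call this situation *type 1*. *Type 2* is obtained by replacing $(u_1,u_2,W)$ with $(u_2,-u_1,-W)$. The same proof works on the left half-line, with the sign of $i\eta$ reversed. Up to a factor $1+O(\delta)$ in each entry, the coordinates of the data of $\psi_\pm$ in the basis $e_1,e_2$ are therefore
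$$(n_\pm^{-1},\ \mp i\eta n_\pm)\quad\text{for type 1},\qquad(\pm i\eta n_\pm,\ n_\pm^{-1})\quad\text{for type 2}.$$

Suppose that the lemma applies on both sides with small $\delta$. In each of the four combinations, the two terms of $[\psi_-,\psi_+]$ have the same phase to leading order, so no cancellation occurs. From (3.5) we obtain
$$\|B(t)\|=\frac{1+O(\delta)}{2\cosh(\ln n_+-\ln n_-)}\qquad\text{for equal types},\tag{4.3}$$
$$B(t)=\frac{\pm\varphi_+\otimes\varphi_-+O(\sqrt\delta)}{2\cosh(t-\ln n_+-\ln n_-)}\qquad\text{for different types}.\tag{4.4}$$
The error in (4.4) is in trace norm, and the sign depends only on the types.

### 4.2. Counting crossings

Let $w$ be a Brownian path starting at $0$. Its range $\max_{[0,s]}w-\min_{[0,s]}w$ equals $\max\{\operatorname{rise}_w(s),\operatorname{fall}_w(s)\}$. Let $M(\tau)$ be the maximum of $w$ up to the first time at which the range equals $\tau$. Both $M(\tau)$ and $\tau-M(\tau)$ are non-decreasing, so $M$ is continuous.

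We say that $\tau>0$ has *type 1* if
$$\operatorname{rise}_w(s)<\tau<\operatorname{fall}_w(s)\quad\text{for some }s,\tag{4.5}$$
and *type 2* if this holds for $-w$. These conditions are open and mutually exclusive. Under (4.5) we have $M(\tau)=\max_{[0,s]}w$: the range first reaches $\tau$ at a minimum, and the path cannot rise from there by $\tau$ before time $s$. Thus $M$ has slope $0$ at points of type 1 and slope $1$ at points of type 2.

Only finitely many $\tau\in[1,2]$ have no type. Indeed, for such $\tau$, consider the first times at which $\operatorname{rise}_w$ and $\operatorname{fall}_w$ reach $\tau$. Between these times the range equals $\tau$, and the path traverses it completely. The resulting time intervals are disjoint for different $\tau$ and lie in a bounded set. By uniform continuity there are finitely many of them.

Let $M_\pm$ belong to the independent paths $w_\pm$, and define the set of *crossings*
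$$\mathcal Z:=\{\tau\in[1,2]:M_+(\tau)=M_-(\tau)\}.$$

**Lemma 4.2.** *Any fixed $\tau$ belongs to $\mathcal Z$ with probability zero. Almost surely $\mathcal Z$ is finite, and each of its points has type 1 for one path and type 2 for the other. Moreover, $\mathbb E|\mathcal Z|=\frac13\ln2$.*

*Proof.* Let $0<x<\tau$. If $w$ hits $x$ before $x-\tau$, which has probability $1-x/\tau$, then $M(\tau)\ge x$. Otherwise $M(\tau)\le x$. So $M(\tau)$ is uniformly distributed on $[0,\tau]$, which gives the first assertion.

By independence, almost surely $M_+\ne M_-$ at $1$, at $2$, and at the finitely many points of $[1,2]$ which lack a type for one of the paths. Between these points, $M_+-M_-$ is a non-zero constant if the types agree, and has slope $\pm1$ if they differ. This proves the second assertion.

Now let $\tau<\tau'$ and $0<x<x'<\tau$ with $x'-x<\tau'-\tau$. Up to a null set, the event $\{x<M(\tau),\ M(\tau')\le x'\}$ means that $w$ hits $x$ before $x-\tau$, and afterwards hits $x'-\tau'$ before $x'$. By the strong Markov property its probability is $(1-x/\tau)(x'-x)/\tau'$. Summing over partitions with vanishing mesh gives
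$$\mathbb P\big(M(\tau)=M(\tau')\in dx\big)=\Big(1-\frac x\tau\Big)\frac{dx}{\tau'}.$$
By independence,
$$\mathbb P\big(M_+(\tau)<M_-(\tau)=M_-(\tau')<M_+(\tau')\big)=\int_0^\tau\Big(\frac x\tau-\frac x{\tau'}\Big)\Big(1-\frac x\tau\Big)\frac{dx}{\tau'}=\frac{\tau(\tau'-\tau)}{6\tau'^2}.$$

Count the cells $[\tau,\tau']$ of a dyadic partition of $[1,2]$ on which this event occurs, or the event with $+$ and $-$ exchanged. Almost surely no dyadic point is a crossing, so the count is non-decreasing under refinement. By the second assertion it converges to $|\mathcal Z|$. Monotone convergence yields $\mathbb E|\mathcal Z|=2\int_1^2\frac{d\tau}{6\tau}=\frac13\ln2$. ∎

### 4.3. The contribution of one scale

We study the scale $t\in[\Gamma,2\Gamma]$ through
$$X_\Gamma:=\|1_+g_{[\Gamma,2\Gamma]}(H)1_-\|_1.$$
The next lemma is deterministic.

**Lemma 4.3.** *Let $\Gamma\to\infty$ along a sequence, and allow the configuration to depend on $\Gamma$. Suppose that (4.2) holds locally uniformly, with limit paths having the almost-sure properties of Subsection 4.2. Then there are disjoint intervals $J_\tau\subset\,]1,2[$, $\tau\in\mathcal Z$, such that*
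$$\|1_+g_{\Gamma J_\tau}(H)1_--\varphi_+\otimes\varphi_-\|_1\to0.\tag{4.6}$$
*Here $\varphi_\pm\in\operatorname{ran}1_\pm$ are real unit vectors, depending on $\tau$ and $\Gamma$, and supported within distance $O(\Gamma^2)$ of $0$. Any sufficiently small open interval centred at $\tau$ can serve as $J_\tau$. Moreover, $\limsup X_\Gamma\le|\mathcal Z|$.*

*Proof.* Suppose that $\tau$ has type 1 for $w_+$. Decreasing $s$ in (4.5), we may assume $\operatorname{fall}_{w_+}(s)=\max_{[0,s]}w_+-w_+(s)$. Take $\ell:=\lfloor s\Gamma^2\rfloor$ in Lemma 4.1. Then $\delta\to0$ uniformly for $t/\Gamma$ in a neighbourhood of $\tau$. Also $\Gamma^{-1}\ln n_+\to M_+(\tau)$ by (4.1). For type 2 the limit is $\tau-M_+(\tau)$, and the left side is analogous.

If $\tau$ has a type for both paths, then (4.3) and (4.4) give, in all four cases,
$$\Gamma^{-1}\ln\|B(\tau\Gamma)\|\to-|M_+(\tau)-M_-(\tau)|.$$
By the Lipschitz bound of Lemma 3.1, this convergence is uniform on all of $[1,2]$. Hence the integral of $\|B(t)\|$ over $[\Gamma,2\Gamma]\setminus\bigcup_\tau\Gamma J_\tau$ tends to zero.

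At a crossing $\tau$ the types differ, and $\Gamma^{-1}\ln(n_+n_-)\to\tau$. Formula (4.4) holds on $\Gamma J_\tau$ with $n_\pm$ and $\varphi_\pm$ independent of $t$. We integrate it, use $\int_{\mathbb R}dt/(2\cosh t)=\pi/2$, and absorb the sign into $\varphi_-$. This gives (4.6). The bound on $X_\Gamma$ follows from the triangle inequality. ∎

To take expectations, and to control the smallest energies, we need the following bounds.

**Lemma 4.4.** *For all sufficiently large $\Gamma$ and all $L\le\Gamma^2$,*
$$\mathbb E[X_\Gamma^2]\le C,\qquad\mathbb E\|1_{[0,L[}\,g_{[\Gamma,\infty[}(H)\|_1\le C.$$

*Proof.* Let $\ell:=2\lceil\Gamma^2\rceil$, and let $g=g_I$ with $I\subset[\Gamma,\infty[$. Then $\|g(H)\|\le1$ and $\|Hg(H)\|\le e^{-\Gamma}$.

Call an interval $Q$ of at most $\ell$ sites *flat* if the oscillation of $W$ on it is at most $\Gamma/2$. On such an interval, any sequence $f$ is the sum of a solution of $Hu=0$ and a Volterra operator applied to $1_QHf$. The Volterra kernel is $\pm(u_1(x)u_2(y)-u_2(x)u_1(y))$, which is bounded by $Ce^{\Gamma/2}$. Thus $1_Qg(H)$ is within operator-norm distance $C\ell e^{-\Gamma/2}$ of an operator of rank at most two. Since it has norm at most one and rank at most $\ell$,
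$$\|1_Qg(H)\|_1\le2+C\ell^2e^{-\Gamma/2}\le3.\tag{4.7}$$

Let $\nu_i$ be the least number of flat intervals that partition the segment $[(i-1)\ell,i\ell[$. These variables are i.i.d. and at most $\ell$. Splitting a segment into $m\le\ell$ nearly equal pieces, we get $\mathbb P(\nu_i>m)\le Cme^{-cm}$ from Lemma A.1. So $\mathbb E\nu_i^2\le C$. Together with (4.7), this proves the second claim.

Call a segment *good* if, on it, $W$ or $-W$ has no rise larger than $\Gamma/2$ and ends at least $3\Gamma$ below its maximum. This event depends only on the dimers in the segment. By (4.2) and the full support of Wiener measure, its probability is at least some $c>0$ for large $\Gamma$.

Let $i_*$ be the index of the first good segment. We apply Lemma 4.1 from its left endpoint. For all $t\in[\Gamma,2\Gamma]$ we have $\delta\le2\ell e^{-\Gamma/2}$, and hence
$$\|1_{[i_*\ell,\infty[}\psi_+\|\le C\sqrt\ell\,e^{-\Gamma/4}\|\psi_+\|.$$
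By (3.5), (3.7) and (4.7), it follows that $X_\Gamma\le1+3\sum_{i\le i_*}\nu_i$. The event $\{i_*\ge i\}$ is independent of $\nu_i$ and has probability at most $(1-c)^{i-1}$. Minkowski's inequality now gives the first claim. ∎

### 4.4. Proof of Part 2

*Upper bound.* Along any sequence $\Gamma\to\infty$, Skorokhod's theorem lets us couple the walks so that (4.2) holds almost surely. This couples the configurations too, since $W$ determines $\omega$. Lemmas 4.2 and 4.3, with the uniform integrability from Lemma 4.4, give
$$\limsup_{\Gamma\to\infty}\mathbb EX_\Gamma\le\tfrac13\ln2.$$

Let $m:=\lceil\frac12\log_2L\rceil$, and split the $t$-axis at $1,2,4,\dots,2^m$. The two unbounded pieces are controlled by Lemmas 3.1 and 4.4. The two cuts of $\Lambda$ have the same law. Hence (3.2) and (3.7) give
$$\mathbb ES(\Lambda)\le\mathbb E\|1_\Lambda g_{\mathbb R}(H)1_{\Lambda^c}\|_1\le C+2\sum_{j=0}^{m-1}\mathbb EX_{2^j}\le\Big(\frac{\ln2}3+o(1)\Big)\log_2L.$$

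*Lower bound.* For an interval $I$, let $\Pi_I^\pm$ be the spectral projection of $H$ for the set $\{\pm e^{-t}:t\in I\}$. Put
$$Y_I:=4\|\Pi_I^-1_\Lambda\Pi_I^+\|_2^2.$$
By orthogonality, $Y_I\ge\sum_jY_{I_j}$ whenever the $I_j\subset I$ are disjoint. Moreover, $Y_{\mathbb R}=4\|K_\Lambda\|_2^2\le S(\Lambda)$.

Consider any sequence along which $\Gamma\to\infty$ and $L/\Gamma^2\to\infty$. The four rescaled walks issuing from $0$ and $L$ converge jointly to independent Brownian motions, because on compact time intervals they eventually involve disjoint sets of dimers. We again couple them so that convergence is almost sure. The two cuts yield independent crossing sets $\mathcal Z$ and $\mathcal Z'$, which are almost surely disjoint by Lemma 4.2. Choose the intervals $J_\tau$, $\tau\in\mathcal Z\cup\mathcal Z'$, pairwise disjoint.

Fix one interval $I=\Gamma J_\tau$. By (4.6), $\langle\varphi_+,g_I(H)\varphi_-\rangle\to1$. Since $g_I(H)$ is a self-adjoint contraction, this forces $g_I(H)\varphi_\mp=\varphi_\pm+o(1)$. The unit vectors $\zeta_\pm:=(\varphi_+\pm\varphi_-)/\sqrt2$ therefore satisfy
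$$g_I(H)\zeta_\pm=\pm\zeta_\pm+o(1).$$
By (3.6), $\pm g_I\le\frac12$ outside $\{\pm e^{-t}:t\in I\}$. Hence $\Pi_I^\pm\zeta_\pm=\zeta_\pm+o(1)$. Eventually one of $\varphi_\pm$ is supported in $\Lambda$ and the other in $\Lambda^c$, so $|\langle\zeta_-,1_\Lambda\zeta_+\rangle|=\frac12$. We conclude that $\liminf Y_I\ge1$.

Summing over the crossings and using Fatou's lemma, we obtain
$$\liminf\mathbb EY_{[\Gamma,2\Gamma[}\ge\mathbb E|\mathcal Z|+\mathbb E|\mathcal Z'|=\tfrac23\ln2.$$
The sequence was arbitrary, so this bound holds uniformly for $\ln L\le\Gamma\le\sqrt L/\ln L$ as $L\to\infty$. That range contains $(\frac12+o(1))\log_2L$ powers of two. Summing over them gives $\mathbb ES(\Lambda)\ge(\frac{\ln2}3-o(1))\log_2L$. ∎

### 4.5. Proof of Part 3

The case $v=2$, $E_F\in\{0,2\}$ is treated in Step 4. Steps 1–3 cover all other parameters outside $\mathcal C\cup\mathcal D$.

*Step 1: large deviations.* We claim that there is $\gamma>0$ with
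$$\mathbb P\Big(\big|\ln\|D_{n-1}\cdots D_0\|-\gamma n\big|>\gamma n/4\Big)\le Ce^{-cn}.\tag{4.8}$$
If $E_F\in\{0,v\}$ and $v>2$, the product is, up to sign, a binomially distributed power of one hyperbolic matrix. Then (4.8) follows from Hoeffding's inequality.

Otherwise, the two values $a,b$ of $v\omega_0-E_F$ are non-zero. We recall the algebra behind the list in [DBG00]. The eigenvectors of $A(a)^2=aA(a)-1$ are the multiples of $(\lambda,1)^T$ with $\lambda+\lambda^{-1}=a$. So the two dimer matrices have no common complex eigenvector. The group they generate is therefore unbounded and has no invariant line.

An invariant pair of lines would have to be exchanged by one generator, say $A(a)^2$. Its trace then vanishes, so $a^2=2$. If $A(b)^2$ also exchanges the lines, then $b=-a$. If it fixes them, then $A(a)^2(\lambda,1)^T=(\lambda-a,a\lambda-1)^T$ is parallel to $(1,\lambda)^T$, where $\lambda+\lambda^{-1}=b$. This means $b=2a$. These alternatives describe exactly $\mathcal D$.

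For i.i.d. bounded matrices generating an unbounded subgroup of $\mathrm{SL}(2,\mathbb R)$ with no invariant set of one or two lines, the theorems of Furstenberg and Le Page give a positive Lyapunov exponent and exponential large-deviation bounds [BL85, Part A, Chs. II and V]. This proves (4.8).

*Step 2: decaying solutions.* Put $T_n^+:=D_{n-1}\cdots D_0$ and $T_n^-:=(D_{-1}\cdots D_{-n})^{-1}$. By (4.8), there is a random integer $N\ge1$ with $\mathbb EN<\infty$ such that, for all $n\ge N$,
$$e^{3\gamma n/4}\le\|T_n^\pm\|\le e^{5\gamma n/4},\qquad\|T_n^+(T_n^-)^{-1}\|\ge e^{3\gamma n/2}.$$
Let $d_n^\pm$ be a most contracted real unit vector of $T_n^\pm$. Then
$$\|T^\pm_{n+1}\|\,|\det(d^\pm_n,d^\pm_{n+1})|\le|T^\pm_{n+1}d^\pm_n|\le C/\|T^\pm_n\|.$$
With suitable signs, these vectors therefore converge to limits $d^\pm$. For $n\ge N$ we have $|d_n^\pm-d^\pm|\le Ce^{-3\gamma n/2}$, and hence $|T_n^\pm d^\pm|\le Ce^{-\gamma n/4}$.

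Multiplying the two singular value decompositions gives
$$e^{-\gamma n}\le\frac{\|T_n^+(T_n^-)^{-1}\|}{\|T_n^+\|\,\|T_n^-\|}\le|\det(d_n^+,d_n^-)|+3e^{-3\gamma n/2}.$$
We use this with $n-N$ equal to a large constant. The solutions $f_\pm$ of $Hf=0$ with data $d^\pm$ at $0$ then satisfy, with half-line norms,
$$\|f_\pm\|\le e^{CN},\qquad|[f_-,f_+]|\ge e^{-CN}.$$

*Step 3: the area law.* Normalise $\psi_\pm$ to have unit data $\alpha_\pm d^\pm+\beta_\pm(d^\pm)^\perp$ at $0$. By (3.4) and (3.3),
$$\eta\|\psi_\pm\|^2\le|\beta_\pm|=|[f_\pm,\psi_\pm](0)|\le\eta\|f_\pm\|\,\|\psi_\pm\|.$$
Hence $\|\psi_\pm\|\le\|f_\pm\|$ and $|\beta_\pm|\le\eta\|f_\pm\|^2$. If $C'$ is large and $t\ge C'N$, it follows that $|[\psi_-,\psi_+]|\ge\frac12|[f_-,f_+]|$, and so $\|B(t)\|\le e^{C'N-t}$. Using Lemma 3.1 for smaller $t$, we get $\|1_+P1_-\|_1\le CN$. Applying this at both cuts in (3.2) yields $\mathbb ES(\Lambda)\le C$.

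*Step 4: the borderline case.* By symmetry, let $v=2$ and $E_F=0$. We show that the density-of-states measure $\mathcal N$ satisfies
$$\mathcal N([-\epsilon,0])\le C\epsilon^6\qquad(0<\epsilon\le\tfrac12).\tag{4.9}$$
Restrict $H$ to $[0,2n[$ with boundary conditions $f(-1)=f(0)$ and $f(2n)=0$. For a solution at energy $-y\in[-\epsilon,0]$ obeying the left condition, follow the ratio $\rho=f(x-1)/f(x)$, which starts at $1$.

A site with potential $2$ acts by $\rho\mapsto1/(2+y-\rho)$, which maps $[0,1]$ into $[\frac13,1]$. A dimer with potential $0$ acts by
$$\rho\mapsto\frac{\rho-y}{1+y(\rho-y)},$$
which lies in $[\rho-3\epsilon,\rho]$ for $\rho\in[0,1]$. If every run of such dimers is shorter than $1/(10\epsilon)$, then $\rho\in\,]0,1]$ at all even sites. In that case $f(2n)\ne0$, so the box has no eigenvalue in $[-\epsilon,0]$.

Decoupling the line into such boxes is a perturbation of bounded rank per box. Therefore
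$$\mathcal N([-\epsilon,0])\le n(1-p)^{1/(10\epsilon)}+C/n.$$
The choice $n=\lceil\epsilon^{-6}\rceil$ proves (4.9).

Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $]-\infty,-1]$ and to $0$ on $[0,\infty[$. By (4.9), $\mathbb E\|(P-\vartheta(H/\epsilon))\delta_x\|\le C\epsilon^3$. By Jackson's theorem, $\vartheta(H/\epsilon)$ is within norm distance $C(\epsilon r)^{-3}$ of a polynomial in $H$ of degree less than $r$. Choosing $\epsilon=\frac12r^{-1/2}$, we find
$$\mathbb E\|1_{\{|\,\cdot\,-x|\ge r\}}P\delta_x\|\le Cr^{-3/2}\qquad(r\in\mathbb N).$$
This is summable in $r$. Since $\|K_\Lambda\|_1\le\sum_{x\in\Lambda}\|1_{\Lambda^c}P\delta_x\|$, the area law follows from (3.2). ∎

## Appendix A. Two auxiliary results

**Lemma A.1.** *Let $\xi,\chi:\{0,1\}\to\mathbb C$ with $|\chi|=1$ and $\chi\not\equiv1$. Put*
$$\sigma_j:=\prod_{0\le i<j}\chi(\omega_i),\qquad Z_n:=\sum_{0\le j<n}\sigma_j\xi(\omega_j),\qquad b:=\frac{\mathbb E\xi}{1-\mathbb E\chi}.$$
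*Then $\mathbb P(\max_{m\le n}|Z_m|>r)\le Ce^{-cr^2/n}$ for all $n\ge1$ and $r>0$. If $\xi,\chi$ are real and $\xi+b(\chi-1)\not\equiv0$, then $Z$ converges under diffusive scaling to a non-degenerate Brownian motion.*

*Proof.* The process $Z_n+b(\sigma_n-1)$ stays within $2|b|$ of $Z_n$. It is a martingale with the bounded increments $\sigma_j\,(\xi+b(\chi-1))(\omega_j)$. The maximal Azuma–Hoeffding inequality gives the tail bound. In the real case $\sigma_j^2=1$, so the conditional variance of the increments is a positive constant. The martingale invariance principle then applies. ∎

**Lemma A.2.** *The operator (3.12) satisfies $\Phi(G_L)=\frac1{12}\log_2L+O(1)$.*

*Proof.* We have $\langle e_\eta,e_{\eta'}\rangle=1/(\eta+\eta')$. So $G_L$ has the same non-zero eigenvalues as the operator with kernel $1/(2\pi(\eta+\eta'))$ on $L^2(1/L,1)$. The substitution $\eta=e^{-t}$ turns this into the operator $\mathsf W_T$ on $L^2(0,T)$, $T=\ln L$, with kernel $a(t-t')$, where
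$$a(t)=\frac1{4\pi\cosh(t/2)},\qquad\hat a(y)=\int_{\mathbb R}e^{-iyt}a(t)\,dt=\frac1{2\cosh\pi y}.$$

Szegő's first limit theorem for truncated convolutions [KMS53] states that $T^{-1}\operatorname{tr}f(\mathsf W_T)\to\frac1{2\pi}\int f(\hat a(y))\,dy$ whenever $f(s)/s$ extends continuously to $[0,\frac12]$. Since $\hat a(y)=\sqrt{\lambda(1-\lambda)}$ for $\lambda=(1+e^{2\pi y})^{-1}$, it gives
$$\lim_{T\to\infty}\frac{\Phi(\mathsf W_T)}T=\frac1{4\pi^2}\int_{\mathbb R}h\Big(\frac1{1+e^y}\Big)dy=\frac1{12\ln2}.$$

The block of the convolution between two complementary half-lines is trace class. Indeed, it corresponds to the kernel $\frac1{2\pi}\int_0^\infty e^{-\eta s}e^{-\eta's}ds$ on $0<\eta<1<\eta'$, whose trace norm is at most $\int_0^\infty s^{-1/2}e^{-s}ds$. By (3.1), $|\Phi(\mathsf W_{nT})-n\Phi(\mathsf W_T)|\le Cn$ for all $n$ and $T$. Dividing by $n$ and letting $n\to\infty$ proves the claim. ∎
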